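\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Risk}{\operatorname{Risk}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bPhi}{\bar\Phi}
\newcommand{\rrand}{\rho^*_{\mathrm{rand}}}

\title{Global testing under sparse alternatives,\\ one coefficient at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider testing whether the coefficient vector of a Gaussian linear model
vanishes, against alternatives in which $p^{1-\alpha}$ of the $p$
coefficients are nonzero, $1/2<\alpha\le 1$. Arias-Castro, Cand\`es and
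Plan proved that a weakly correlated design has the same sharp detection
threshold as the identity design, for fixed and for random effects, and
that the higher criticism attains it. We give a short proof of this result.
The lower bound rests on the triangle inequality: $S$ randomly placed
coefficients move the law of the data essentially at most $S$ times as far
as one does, and this crude estimate already gives the sharp constant. The
upper bound rests on one variance inequality, which holds for every
coefficient vector and so serves under both hypotheses. The proofs need
weaker assumptions on the design than the original ones.
\end{abstract}

\section{Introduction}

\subsection{The sparse mean model}

The basic example of sparse detection is the model $y_j=\beta_j+z_j$,
$1\le j\le p$, with independent standard normal errors. Under the null all
the means are zero. Under the alternative, $S=p^{1-\alpha}$ of them have
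magnitude $A=\sqrt{2r\log p}$, where $1/2<\alpha\le1$. Ingster \cite{I97}
found that detection becomes possible as $r$ crosses
\[
\rho^*(\alpha)=
\begin{cases}
\alpha-1/2, & 1/2<\alpha<3/4,\\
(1-\sqrt{1-\alpha})^2, & 3/4\le\alpha\le1,
\end{cases}
\]
and Donoho and Jin \cite{DJ} showed that Tukey's higher criticism succeeds
everywhere above this curve. It will be useful to read the curve backwards.
The function
\begin{equation}\label{kappa}
\kappa(r)=
\begin{cases}
1/2-r, & 0\le r\le1/4,\\
(1-\sqrt r)^2, & 1/4\le r\le1,
\end{cases}
\end{equation}
is continuous and strictly decreasing, and $\kappa(\rho^*(\alpha))=1-\alpha$.
Thus $r<\rho^*(\alpha)$ says exactly that $Sp^{-\kappa(r)}\to0$. We shall
see that $p^{-\kappa(r)}$ bounds the effect of a single nonzero mean.

\subsection{This paper}

Our subject is the test of $\beta=0$ in the regression model
\[
y=X\beta+z,\qquad z\sim\mathcal N(0,I_n),
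\]
where $X$ is a fixed $n\times p$ matrix with columns $x_1,\dots,x_p$ of unit
norm. No relation between $n$ and $p$ is imposed. Following \cite{ACP}, we
look at two alternatives, each with $S=\lceil p^{1-\alpha}\rceil$.
\begin{enumerate}
\item[(1)] \emph{Sparse fixed effects model (SFEM).} At least $S$
coefficients have magnitude $A=\sqrt{2r\log p}$ or more. At the endpoint
$\alpha=1$, there is just one nonzero coefficient.
\item[(2)] \emph{Sparse random effects model (SREM).} The support is a
uniformly chosen set of size $S$, on which the coefficients are independent
$\mathcal N(0,\tau^2)$ variables.
\end{enumerate}
The parameters $\alpha$, $r>0$ and $\tau>0$ stay fixed as $p\to\infty$. The
threshold for $\tau$ is $\rrand(\alpha)=\sqrt{\alpha/(1-\alpha)}$, with
$\rrand(1)=\infty$.

The risk of a test is the sum of its two error probabilities, the second
being averaged over the prior on $\beta$. A sequence of tests is
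\emph{asymptotically powerful} if its risk tends to $0$, and
\emph{asymptotically powerless} if the lower limit of its risk is at least
$1$.

\subsection{Prior work}

The main result of Arias-Castro, Cand\`es and Plan \cite{ACP} is that
$\rho^*$ and $\rrand$ are the detection thresholds whenever most pairs of
columns are weakly correlated. Their Theorem~2 is the lower bound, and their
Theorems~3 and~4 are the matching upper bounds. The proofs, given in a
supplement, adapt the arguments for the identity design to dependent
coordinates. For random effects, the upper bound is drawn from an analysis
of the maximum of correlated normal variables. Hall and Jin \cite{HJ} had
earlier treated sparse means in correlated noise.

Ingster, Tsybakov and Verzelen \cite{ITV} obtained the fixed effects
threshold independently for random designs. Their lower bound extends to
certain fixed designs in which all correlations are $o(1/\log p)$. They
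separate the likelihood ratio into a product over coordinates and an
interaction term, and control the latter under a truncated, data-dependent
tilt of the prior. Mukherjee and Sen \cite{MS} use a truncated likelihood
ratio to find how fast the risk tends to $1$ below the threshold. The
untruncated second moment gives short lower bounds, as in the recent paper
\cite{APV}, but it does not reach $\rho^*(\alpha)$ when $\alpha>3/4$. All
of these lower bounds work with the likelihood ratio of the whole prior, a
mixture over all possible supports.

\subsection{Our contributions}

We reprove Theorems~2, 3 and~4 of \cite{ACP}, for both models and under
weaker hypotheses. There are two simplifications.
\begin{itemize}
\item \emph{The lower bound needs only one coefficient.} We never form the
likelihood ratio of the whole prior, and overlaps or interactions between
supports never arise. The only likelihood ratio we meet is an average of
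$p$ terms, each a function of one normal variable. One estimate for it
covers both branches of $\rho^*$ as well as $\rrand$.
\item \emph{The upper bound needs only one variance inequality.} Since the
inequality allows arbitrary means, we do not have to control the signal
that leaks outside the support. Large coefficients need no separate
treatment, and extreme value theory is not used.
\end{itemize}

The tools are classical. Subadditivity of total variation under convolution
is a basic fact about probability metrics \cite{Z}; see \cite{MR} for a
statistical use of convolution structure. We have not seen it used to locate
a sharp sparse detection threshold. Truncation against a moment of order
between $1$ and $2$ is familiar from laws of large numbers; compare
\cite{vBE}. Hermite expansions of exceedance counts appear in \cite{SL,DR}.
Inequality \eqref{hyper} below is a weak form of hypercontractivity
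\cite{N}, and \eqref{glaeser} is of Glaeser's type \cite{G}; we prove both.
The discretized statistic is that of \cite{ACP}, and the level at which we
examine it comes from \cite{DJ}.

\subsection{Organization of the paper}

Section~\ref{secortho} presents the reduction to one coefficient and
illustrates it on orthogonal designs. Section~\ref{secweak} states the two
theorems and compares them with those of \cite{ACP}. A brief discussion
follows in Section~\ref{secdisc}, and Section~\ref{secproofs} contains all
the proofs.

\subsection{Notation}

We write $L=\log p$ and $C=X^TX=(c_{jk})$, and we let $K$ denote an absolute
constant that may change from line to line. The total variation distance
between the laws of $U$ and $V$ is $\TV(U,V)\in[0,1]$. The variable $Z$ is
standard normal, with density $\phi$ and survival function $\bPhi$, and
$(Z,Z_c)$ is a standard normal pair with correlation $c$. We put
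$\|g\|_q=(\E|g(Z)|^q)^{1/q}$. An event holds \emph{with high probability} if
its probability tends to $1$.

\section{Orthogonal designs}\label{secortho}

Let $b$ be a real random variable. Write $\pi_b$ for the prior that picks a
support of size $S$ uniformly and fills it with independent copies of $b$.
Let
\[
\delta=\TV(z+b\,x_J,\;z),
\]
where $J$ is uniform on $\{1,\dots,p\}$ and $z,b,J$ are independent. This is
the distance from the null created by one coefficient at an unknown place.

\begin{prp}\label{prpone}
For any design, the risk of any test under $\pi_b$ is at least
$1-S^2/p-S\delta$.
\end{prp}

Suppose that $C=I_p$ and that $b=\pm A$ with a fair sign, $r<1$. The
likelihood ratio for one coefficient is then an average of $p$ independent
terms, and truncating them gives $\delta\le2p^{-\kappa(r)}$; this is the case
$\gamma=0$, $\Delta=1$ of \eqref{deltafixed} below. Hence
\[
1-\Risk\le S^2/p+2Sp^{-\kappa(r)},
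\]
which is Ingster's lower bound. The reduction loses nothing even in the
exponent: for $\alpha<1$ and $r<\rho^*(\alpha)$, the minimax risk is
$1-p^{1-\alpha-\kappa(r)+o(1)}$ \cite{MS}.

\section{Weakly correlated designs}\label{secweak}

Given $0\le\gamma<1$, call an ordered pair $(j,k)$ \emph{strong} if
$|c_{jk}|>\gamma$, and \emph{weak} otherwise. Diagonal pairs are strong. We
write $C\in\cW_p(\gamma,\Delta)$ if every row of $C$ contains at most
$\Delta$ strong pairs. The class $\mathcal S_p(\gamma,\Delta)$ of \cite{ACP}
consists of the members of $\cW_p(\gamma,\Delta)$ that also obey
$|c_{jk}|\le1-1/L$ for $j\ne k$. We have no need for this extra condition,
so that columns may even be repeated.

\subsection{Lower bound on the detection threshold}

In SFEM we use the prior $\pi_b$ with $b=\pm A$ and a fair sign. A lower
bound under this prior is also a lower bound on the worst-case risk.

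\begin{theorem}\label{thmlb}
Let $\alpha\in(1/2,1]$ and $C\in\cW_p(\gamma,\Delta)$, where
\textup{(1)} $\Delta=O(p^\eps)$ for every $\eps>0$ and
\textup{(2)} $\gamma p^{1-\alpha}\log p\to0$. Then every sequence of tests is
asymptotically powerless in SFEM if $r<\rho^*(\alpha)$, and in SREM if
$\tau<\rrand(\alpha)$.
\end{theorem}

This contains Theorem~2 of \cite{ACP}, which assumes the smaller class and
has $(\log p)^4$ in place of $\log p$. The single logarithm agrees with the
condition in \cite{ITV}.

\subsection{Upper bound on the detection threshold}

In SFEM we now assume, as \cite{ACP} does, that given the magnitudes of the
coefficients, their signs are independent and fair. The support need not be
random. Put
\[
N(t)=|\{j:|x_j^Ty|>t\}|,\qquad
H(t)=\frac{N(t)-2p\bPhi(t)}{\sqrt{2p\bPhi(t)(1-2\bPhi(t))}},
\]
and let $H^*(s)$ be the maximum of $H(t)$ over the integers
$t\in[s,\sqrt{5L}]$. The \emph{test based on $H^*(s)$} rejects when
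\[
H^*(s)>h:=L\sqrt{\Delta+\gamma^2L^2\,p\bPhi(s)}.
\]

\begin{theorem}\label{thmub}
Let $\alpha\in(1/2,1]$, $1\le s\le\sqrt{2L}$ and $C\in\cW_p(\gamma,\Delta)$,
where \textup{(1)} $\Delta=O(p^\eps)$ for every $\eps>0$,
\textup{(2)} $\gamma^2p^{1-\alpha}(\log p)^2\to0$ and
\textup{(3)} $\gamma^2p\bPhi(s)=O(p^\eps)$ for every $\eps>0$. Set
$r_\alpha=\min(1,4\rho^*(\alpha))$.
\begin{itemize}
\item In SFEM, provided $s\le\sqrt{2r_\alpha L}$, the test based on $H^*(s)$
is asymptotically powerful for every sparsity exponent
$\alpha'\in[\alpha,1]$ and every $r>\rho^*(\alpha')$.
\item In SREM, the test based on $H^*(s)$ is asymptotically powerful for
every $\tau>\rrand(\alpha)$.
\end{itemize}
\end{theorem}

The upper bounds of \cite{ACP} correspond to three choices of $s$. Each of
them assumes (1), and we check (2) and (3) using $\bPhi(s)\le e^{-s^2/2}$.
\begin{enumerate}
\item[(a)] Their Theorem~3 for SFEM takes $s=\sqrt{2r_\alpha L}$. It assumes
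$\gamma^2p^{1-\alpha}L^3\to0$, which gives (2), and
$\gamma^3=O(p^{5\alpha-4+\eps})$ for every $\eps>0$. If $\alpha\ge3/4$, then
$r_\alpha=1$ and (3) is automatic. Otherwise $r_\alpha=4\alpha-2$ and
$\gamma^2p\bPhi(s)\le\gamma^2p^{3-4\alpha}=O(p^{(1-2\alpha)/3+\eps})$, which
gives (3).
\item[(b)] Their Theorem~3 for SREM takes $s=\sqrt{2L}$ and assumes
$\gamma^2p^{1-\alpha}L^3\to0$. Again (2) follows and (3) is automatic.
\item[(c)] Their Theorem~4 takes $s=1$ and assumes $\gamma=O(p^{-1/2+\eps})$
for every $\eps>0$, which gives both (2) and (3). The test then depends on
neither $\alpha$ nor $r$.
\end{enumerate}

\section{Discussion}\label{secdisc}

Proposition~\ref{prpone} uses only that the signal is a sum of nearly
independent pieces added to independent noise. It therefore applies to other
noise distributions, and may shorten other lower bounds for sparse
alternatives. It is of no use for $\alpha\le1/2$, where sampling the support
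with replacement produces collisions. We have not revisited the results of
\cite{ACP} on that range, on the Max test or on constant correlation.

\section{Proofs}\label{secproofs}

Besides textbook inequalities we use Mehler's formula; see, for example,
\cite{J}. Let $\mathrm{He}_d$ be the Hermite polynomials, defined by
$\phi^{(d)}=(-1)^d\mathrm{He}_d\,\phi$, and put
$\hat f(d)=\E[f(Z)\mathrm{He}_d(Z)]/\sqrt{d!}$. For bounded $f,g$ and
$|c|\le1$,
\begin{equation}\label{mehler}
\E f(Z)g(Z_c)=\sum_{d\ge0}c^d\,\hat f(d)\,\hat g(d).
\end{equation}
Dropping the term $d=0$ gives the covariance. Throughout, $\theta=1/L$ and
$p$ is large. The hypotheses of either theorem imply $\gamma L\to0$, so we
assume $\gamma\le\theta$. Every weak pair then satisfies
\begin{equation}\label{weak}
|c_{jk}|^d\le(\gamma L)^2\,\theta^d\qquad\text{for all }d\ge2.
\end{equation}

\subsection{Proof of Proposition \ref{prpone}}

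Let $\xi_i=b_ix_{J_i}$, $1\le i\le S$, be independent copies of $b\,x_J$,
and put $y_i=z+\xi_1+\dots+\xi_i$, with $y_0=z$. The pair $(y_i,y_{i-1})$ is
obtained from $(z+\xi_i,z)$ by adding an independent vector to both members,
and this cannot increase total variation. So $\TV(y_i,y_{i-1})\le\delta$,
and the triangle inequality gives $\TV(y_S,z)\le S\delta$.

The indices $J_i$ are distinct except with probability at most $S^2/p$.
Given that they are distinct, $y_S$ has the law of $y$ under $\pi_b$. Hence
$\TV(y,z)\le S^2/p+S\delta$. Finally, every test has risk at least
$1-\TV(y,z)$. \qed

\subsection{Proof of Theorem \ref{thmlb}}

\begin{lemma}\label{lemone}
Let $C\in\cW_p(\gamma,\Delta)$, let $b$ be symmetric with an independent
copy $b'$, and put $g(u)=\E e^{bu-b^2/2}$. For every $q\in(1,2]$ with
$\|g\|_q<\infty$,
\[
\delta\le2\|g\|_q(\Delta/p)^{1-1/q}+\gamma L\,(\E e^{bb'/L})^{1/2}.
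\]
\end{lemma}

\begin{proof}
Put $u_j=x_j^Tz$, so that $u\sim\mathcal N(0,C)$. The likelihood ratio for
one coefficient, evaluated at $z$, is $p^{-1}\sum_jg(u_j)$, and $\E g(Z)=1$.
Truncate $g$ by setting
\[
f=g\,1\{g\le\lambda\},\qquad\lambda=\|g\|_q(p/\Delta)^{1/q}.
\]
Since $\|g\|_q^q=\lambda^q\Delta/p$, we have
$\E(g-f)(Z)\le\lambda\Delta/p$ and $\E f(Z)^2\le\lambda^2\Delta/p$. Center
the parts $f$ and $g-f$ separately to get
\[
\delta=\frac12\,\E\Bigl|\frac1p\sum_jg(u_j)-1\Bigr|
\le\frac{\lambda\Delta}{p}
+\Bigl(\frac1{p^2}\sum_{j,k}\Cov(f(u_j),f(u_k))\Bigr)^{1/2}.
\]
There are at most $p\Delta$ strong pairs, each with covariance at most
$\E f(Z)^2$. Together they contribute at most $(\lambda\Delta/p)^2$ inside
the parentheses. Because $f$ is even, $\hat f(1)=0$. So by \eqref{mehler},
\eqref{weak} and $0\le f\le g$, a weak pair has covariance
\[
\sum_{d\ge2}c_{jk}^d\hat f(d)^2
\le(\gamma L)^2\,\E f(Z)f(Z_\theta)
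\le(\gamma L)^2\,\E g(Z)g(Z_\theta)
=(\gamma L)^2\,\E e^{\theta bb'}.
\]
Thus $\delta\le2\lambda\Delta/p+\gamma L(\E e^{\theta bb'})^{1/2}$, as
claimed.
\end{proof}

Since $S^2/p\to0$, Proposition~\ref{prpone} leaves us to show that
$S\delta\to0$.

\emph{Fixed effects.} Here $\E e^{bb'/L}=\cosh(2r)<4$, because $r<1$. Also
$g(u)$ is the average of $e^{Au-A^2/2}$ and $e^{-Au-A^2/2}$, so
$\|g\|_q\le e^{(q-1)A^2/2}=p^{r(q-1)}$. The choice $q=\min(2,r^{-1/2})$ makes
$r(q-1)-(1-1/q)=-\kappa(r)$. Therefore
\begin{equation}\label{deltafixed}
\delta\le2\Delta p^{-\kappa(r)}+2\gamma L.
\end{equation}
As $\kappa(r)>1-\alpha$, conditions (1) and (2) give $S\delta\to0$.

\emph{Random effects.} Here $\E e^{bb'/L}=(1-\tau^4/L^2)^{-1/2}\to1$ and
$g(u)=(1+\tau^2)^{-1/2}e^{vu^2/2}$, where $v=\tau^2/(1+\tau^2)$. The
assumption $\tau<\rrand(\alpha)$ means that $v<\alpha$, so we can fix $q$
with $\max(1/2,v)<1/q<\alpha$. Then $\|g\|_q$ is a finite constant, and
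$S\delta=O(\Delta p^{1/q-\alpha}+\gamma SL)\to0$. \qed

\subsection{Proof of Theorem \ref{thmub}}

Given $\beta$, the vector $X^Ty$ is $\mathcal N(m,C)$ with $m=C\beta$. For
$1\le t\le\sqrt{5L}$, put $Q(a)=\P(|Z+a|>t)$. This function is even, and
$Q'(a)=\phi(t-a)-\phi(t+a)\ge0$ for $a\ge0$. In particular,
$Q(a)\ge Q(0)\ge p^{-3}$. The mean of $N(t)$, its null value and their
difference are
\[
M=\sum_jQ(m_j),\qquad M_0=2p\bPhi(t),\qquad D=M-M_0\ge0.
\]

\begin{lemma}\label{lemvar}
If $C\in\cW_p(\gamma,\Delta)$, then for every fixed $\beta$,
\[
\Var N(t)\le\Delta M+K\gamma LMD+K(\gamma LM)^2.
\]
\end{lemma}

\begin{proof}
Let $f_a(u)=1\{|u+a|>t\}$. Differentiating
$Q(a)=\int_{|u|>t}\phi(u-a)\,du$ shows that
$\hat f_a(d)=Q^{(d)}(a)/\sqrt{d!}$. The density of $(Z,Z_\theta)$ at $(u,u')$
is at most $2e^{\theta(u^2+u'^2)/2}\phi(u)\phi(u')$. So \eqref{mehler} and
H\"older's inequality give
\begin{equation}\label{hyper}
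\sum_{d\ge0}\theta^d\hat f_a(d)^2
\le2\bigl(\E f_a(Z)e^{\theta Z^2/2}\bigr)^2
\le2Q(a)^{2-4\theta}\bigl(\E e^{Z^2/4}\bigr)^{4\theta}
\le KQ(a)^2,
\end{equation}
where the last step uses $Q(a)^{-\theta}\le e^3$. The term $d=2$ yields
$|Q''|\le KLQ$. Since $Q'(0)=0$ and $Q$ increases with $|a|$, it follows that
\begin{equation}\label{glaeser}
Q'(a)^2=2\int_0^{|a|}Q'Q''\le KL\,Q(a)\,(Q(a)-Q(0)).
\end{equation}

Now $\Var N(t)$ is the sum over $(j,k)$ of
$\Cov(f_{m_j}(Z),f_{m_k}(Z_{c_{jk}}))$. Each term is at most $Q(m_j)$, so the
strong pairs contribute at most $\Delta M$. By \eqref{mehler}, \eqref{weak},
the Cauchy--Schwarz inequality and \eqref{hyper}, a weak pair contributes at
most
\[
\gamma\,|Q'(m_j)Q'(m_k)|+K(\gamma L)^2Q(m_j)Q(m_k).
\]
Sum this over all pairs, and note that $(\sum_j|Q'(m_j)|)^2\le KLMD$ by
\eqref{glaeser} and the Cauchy--Schwarz inequality.
\end{proof}

The second lemma says that enough of the signal survives multiplication by
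$C$.

\begin{lemma}\label{lemsignal}
Assume conditions \textup{(1)} and \textup{(2)} of Theorem~\ref{thmub}, and
fix $0<\nu\le1-\alpha$. Let $\beta$ have independent fair signs and fixed
magnitudes, at least $p^\nu$ of which are $A$ or more. Then with high
probability, $|m_j|\ge(1-o(1))A$ for at least $p^\nu/(3\Delta)$ indices $j$.
This holds uniformly in the magnitudes.
\end{lemma}

\begin{proof}
Among the indices with $|\beta_j|\ge A$, greedily select
$\ell=\lceil p^\nu/\Delta\rceil$ that are pairwise weak. This is possible
because each selection rules out at most $\Delta$ indices. Relabel so that
the selected indices are $1,\dots,\ell$, with
$|\beta_1|\ge\dots\ge|\beta_\ell|$. For $j\le\ell$, write
\[
m_j=\beta_j+V_j+R_j,\qquad R_j=\sum_{j<k\le\ell}c_{jk}\beta_k,
\]
so that $V_j$ involves only the $\beta_k$ with $k<j$ or $k>\ell$. By
Hoeffding's inequality, outside an event of probability $2\ell/p^2$ we have
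$|R_j|\le2\gamma\sqrt{\ell L}\,|\beta_j|=o(|\beta_j|)$ for all $j\le\ell$.

Reveal the signs with $k>\ell$ first, and then those with $k=1,\dots,\ell$
in turn. The event $\beta_jV_j\ge0$ has probability at least $1/2$ given the
signs revealed before the $j$th. As $\ell\to\infty$, at least $\ell/3$ of
these events occur with high probability. For each of them,
$|m_j|\ge|\beta_j|-|R_j|$.
\end{proof}

We turn to the theorem. Conditions (1) and (3) give $h=p^{o(1)}$. We shall
use that $\bPhi(\sqrt{2wL}+o(\sqrt L))=p^{-w+o(1)}$ for fixed $w\ge0$.

\emph{The null.} Here $D=0$. For $s\le t\le\sqrt{5L}$, the variable $H(t)$ is
centered, and Lemma~\ref{lemvar} gives
$\Var H(t)\le K(\Delta+\gamma^2L^2M_0)\le Kh^2/L^2$. By Chebyshev's
inequality and a union bound over at most $\sqrt{5L}$ integers, the level of
the test is $O(L^{-3/2})$.

\emph{A criterion for power.} Fix $0<r\le1$ and $\nu$, put $w=\min(1,4r)$,
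and suppose that
\begin{equation}\label{crit}
\kappa(r)<\nu\le1-\alpha,\qquad s\le\sqrt{2wL},\qquad
|\{j:|\beta_j|\ge\sqrt{2rL}\}|\ge p^\nu.
\end{equation}
We claim that the test then rejects with high probability. Condition on a
vector $\beta$ satisfying the conclusion of Lemma~\ref{lemsignal}, and take
the grid point $t=\lceil\sqrt{2wL}\rceil$, for which $M_0=p^{1-w+o(1)}$. Each
index supplied by the lemma has
\[
Q(m_j)\ge\bPhi(t-|m_j|)\ge p^{-(\sqrt w-\sqrt r)^2-o(1)},
\]
next to which $Q(0)=p^{-w+o(1)}$ is negligible, since $0<r\le w$. The other
indices contribute nonnegative terms to $D$. By \eqref{kappa},
$\kappa(r)=(\sqrt w-\sqrt r)^2+(1-w)/2$. So with $\eta=\nu-\kappa(r)>0$,
\[
D\ge p^{\eta+(1-w)/2-o(1)}\ge p^{\eta/2}\max(1,\sqrt{M_0}).
\]
Since also $\gamma L\sqrt{M_0}\le2h$, we obtain
\[
\frac{\Delta M}{D^2}=\frac\Delta D+\frac{\Delta M_0}{D^2}\to0,
\qquad
\frac{\gamma LM}{D}=\gamma L+\frac{\gamma LM_0}{D}\to0.
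\]
Lemma~\ref{lemvar} now shows that $\Var N(t)=o(D^2)$. With high probability,
therefore, $N(t)-M_0\ge D/2$ and $H(t)\ge p^{\eta/2}/2>h$. This proves the
claim, uniformly in the magnitudes.

\emph{Fixed effects.} If $\alpha'<1$, then $\rho^*(\alpha')<1$ and we may
replace $r$ by $\min(r,1)$. Then \eqref{crit} holds with $\nu=1-\alpha'$,
because $r>\rho^*(\alpha')\ge\rho^*(\alpha)$ gives $\kappa(r)<\nu$ and
$w\ge r_\alpha$.

If $\alpha'=1$, then $r>1$ and a single $\beta_j$ is nonzero, so
$m_j=\beta_j$. Fix $1<w<\min(r,2)$ and take $t=\lceil\sqrt{2wL}\rceil$. With
high probability $|x_j^Ty|>t$, and then
$H(t)\ge(1-M_0)/\sqrt{M_0}=p^{(w-1)/2+o(1)}>h$.

\emph{Random effects.} Take $r=\tau^4/(1+\tau^2)^2$. Since $\tau>1$, we have
$1/4<r<1$ and $w=1$. Moreover,
\[
\kappa(r)+\frac r{\tau^2}=\frac1{1+\tau^2}<1-\alpha,
\]
so we can fix $\nu$ with $\kappa(r)<\nu<1-\alpha-r/\tau^2$. The number of
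indices with $|\beta_j|\ge\sqrt{2rL}$ is binomial with mean
$p^{1-\alpha-r/\tau^2+o(1)}$. Hence \eqref{crit} holds with high probability.
Given the magnitudes, the signs are independent and fair, and the criterion
applies. \qed

\begin{thebibliography}{99}\small

\bibitem{APV} Abdalla, P., Paouris, G. and Vershynin, R. (2026). On the
geometry of Gaussian mean shift detection. arXiv:2611.14264.

\bibitem{ACP} Arias-Castro, E., Cand\`es, E. J. and Plan, Y. (2011). Global
testing under sparse alternatives: ANOVA, multiple comparisons and the
higher criticism. \emph{Ann. Statist.} \textbf{39} 2533--2556.

\bibitem{DR} Delattre, S. and Roquain, E. (2012). On empirical distribution
function of high-dimensional Gaussian vector components with an application
to multiple testing. arXiv:1210.2489.

\bibitem{DJ} Donoho, D. and Jin, J. (2004). Higher criticism for detecting
sparse heterogeneous mixtures. \emph{Ann. Statist.} \textbf{32} 962--994.

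\bibitem{G} Glaeser, G. (1963). Racine carr\'ee d'une fonction
diff\'erentiable. \emph{Ann. Inst. Fourier} \textbf{13} 203--210.

\bibitem{HJ} Hall, P. and Jin, J. (2010). Innovated higher criticism for
detecting sparse signals in correlated noise. \emph{Ann. Statist.}
\textbf{38} 1686--1732.

\bibitem{I97} Ingster, Yu. I. (1997). Some problems of hypothesis testing
leading to infinitely divisible distributions. \emph{Math. Methods Statist.}
\textbf{6} 47--69.

\bibitem{ITV} Ingster, Yu. I., Tsybakov, A. B. and Verzelen, N. (2010).
Detection boundary in sparse regression. \emph{Electron. J. Stat.}
\textbf{4} 1476--1526.

\bibitem{J} Janson, S. (1997). \emph{Gaussian Hilbert Spaces}. Cambridge
Univ. Press.

\bibitem{MR} Mariucci, E. and Rei\ss, M. (2018). Wasserstein and total
variation distance between marginals of L\'evy processes. \emph{Electron. J.
Stat.} \textbf{12} 2482--2514.

\bibitem{MS} Mukherjee, R. and Sen, S. (2020). On minimax exponents of
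sparse testing. arXiv:2003.00570.

\bibitem{N} Nelson, E. (1973). The free Markoff field. \emph{J. Funct.
Anal.} \textbf{12} 211--227.

\bibitem{SL} Schwartzman, A. and Lin, X. (2011). The effect of correlation
in false discovery rate estimation. \emph{Biometrika} \textbf{98} 199--214.

\bibitem{vBE} von Bahr, B. and Esseen, C.-G. (1965). Inequalities for the
$r$th absolute moment of a sum of random variables, $1\le r\le2$.
\emph{Ann. Math. Statist.} \textbf{36} 299--303.

\bibitem{Z} Zolotarev, V. M. (1976). Metric distances in spaces of random
variables and their distributions. \emph{Math. USSR-Sb.} \textbf{30}
373--401.

\end{thebibliography}
\end{document}
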